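\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Bp}{B_{\mathrm{dR}}^+}
\newcommand{\St}[1]{\Gr_{G,\mu,b}^{\HN=#1}}
\newcommand{\So}[1]{\Gr_{G,\mu}^{\HN=#1}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}
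\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\setcounter{tocdepth}{1}
\title[Dimensions and closures of Harder-Narasimhan strata]{Dimensions and closures of Harder-Narasimhan strata in the $\Bp$-Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension and the closure of every Harder-Narasimhan stratum in an affine Schubert cell of the $\Bp$-Grassmannian, with no assumption on the reductive group, the cocharacter or the isocrystal. For modifications of a semi-stable bundle we prove the converse of the semi-continuity theorem of Nguyen and Viehmann, and decide numerically when one stratum lies in the closure of another. For other bundles the converse can fail, and we replace it by an exact criterion in terms of Mirkovi\'c-Vilonen cycles. The main tool is a comparison of dimensions and closures with the classical affine Grassmannian.
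\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $F$ of $\Q_p$, a connected reductive group $G$ over $F$, a conjugacy class of cocharacters $\mu$ of $G_{\overline F}$, and an element $b\in G(\breve F)$. A point $x$ of the affine Schubert cell $\Gr_{G,\mu}$ in the $\Bp$-Grassmannian defines a modification $\E_{b,x}$ of the $G$-bundle $\E_b$ on the Fargues-Fontaine curve. Its instability can be measured in two ways. Testing with all parabolic reductions leads to the Newton stratification. Testing only with reductions that come from the isocrystal of $b$ leads to the Harder-Narasimhan stratification, whose semi-stable stratum generalizes the weakly admissible locus of Rapoport and Zink \cite{RZ}.

For minuscule $\mu$, the second stratification is due to Dat, Orlik and Rapoport \cite{DOR}. For arbitrary $\mu$ and basic $b$ it was constructed by Nguyen and Viehmann \cite{NV} and by Shen \cite{Shen}, building on \cite{Far} and \cite{CP}. Chen and Tong \cite{CT} then removed the assumption on $b$. The basic structural result, \cite[Thm.~4.2]{NV}, is that the Harder-Narasimhan vector is semi-continuous for the dominance order.

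One would like to know which strata are non-empty, what their dimensions are, and what their closures are. The first question is answered in \cite[\S5]{CT}, after partial results in \cite{NV}. The second has been answered only for minuscule $\mu$. In that case \cite[Prop.~7.1]{NV} gives an upper bound and \cite[Thm.~5.9]{CT} a formula, extending one of Fargues for $\GL_n$. The general case is raised in \cite[Rem.~7.2]{NV}, where it is pointed out that a dimension theory for intersections of Schubert cells with semi-infinite orbits is missing. For the third question, semi-continuity gives a necessary condition, and \cite[Rem.~4.6]{NV} shows that the closure of a stratum need not be a union of strata. We are not aware of a converse to semi-continuity in the literature, even for minuscule $\mu$. For the stack $\mathrm{Bun}_G$ the corresponding converse is a theorem of Hansen \cite{Han} for $\GL_n$ and of Viehmann \cite{Vie} in general.

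In this article we answer the second and the third question for all $(G,\mu,b)$. The strata $\St v$ are indexed by conjugacy classes of rational cocharacters $v$ of the $\sigma$-centralizer $J$ of $b$. Let $M$ be the centralizer of $v$ in $G$. Consider the weights $\lambda$ of the irreducible representation of the dual group with highest weight $\mu$, and let $\Sigma(\mu,v)$ be the set of those for which $v+\nu_b$ lies in the convex hull of the Galois averages of the elements of $W_M\lambda$. In Theorem \ref{thmdim} we prove that
\begin{equation}\label{eqintro}
\dim \St v=\max_{\lambda\in\Sigma(\mu,v)}\langle\rho,\mu-\lambda\rangle ,
\end{equation}
where the positive roots are chosen such that $v$ and $\mu$ are dominant.

The closure relations take their simplest form for basic $b$, where one may assume $b=1$. Let $v$ and $v'$ be dominant and index non-empty strata. Theorem \ref{thmbasic} says the following.
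\begin{enumerate}
\item A point $x$ lies in the closure of $\So v$ if and only if, for some $F$-rational parabolic subgroup of the type of $v$, the induced reduction of $\E_{1,x}$ has slope vector $\geq v$.
\item This closure meets $\So{v'}$ if and only if $v\leq v'$.
\item It contains $\So{v'}$ if and only if the polygon of every $\lambda\in\Sigma(\mu,v')$ passes on or above all break points of $v$.
\end{enumerate}
In particular, the semi-continuous map $\HN:|\Gr_G|\to B(G)_{\HN}$ of \cite[Thm.~4.2]{NV} is a topological quotient map (Corollary \ref{corquot}).

It is natural to hope that (2) holds for every $b$. This is false, as Examples \ref{ex1} and \ref{ex2} show. The general answer is Theorem \ref{thmclos}. The closure of $\St v$ is the union of the $J(F)$-translates of the Mirkovi\'c-Vilonen cycles with weights in $\Sigma(\mu,v)$. The strata that it meets are read off from the moment polytopes of torus orbits in these cycles, and those that it contains from inclusions between the cycles. These are finite conditions in the classical affine Grassmannian. For minuscule $\mu$ we make the first of them combinatorial. If $b$ is not basic and $\mu$ is not minuscule, we do not have a purely numerical form of them.

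An isomorphism $\Bp(C)\cong C[\![\xi]\!]$ identifies the points of the $\Bp$-Grassmannian with those of the classical one. It is not continuous, so a priori it says nothing about dimensions or closures. In Section \ref{seccomp} we show that it preserves both for intersections of Schubert cells with semi-infinite orbits. For dimensions we adapt the gallery decompositions of \cite{GL} and \cite{PRS}. For closures we combine ultraproducts of geometric points with local uniformization.

Several other ingredients have well-known sources. The description of canonical reductions by nearest points of polytopes goes back to Kempf \cite{Kem}, Kirwan \cite{Kir} and Behrend \cite{Beh}. Producing semi-stable points by genericity over $F$ is an idea used by Fontaine and Rapoport \cite{FR}. Lemma \ref{lemrank1} is a pointwise form of the crystal operators of \cite{BrG} and \cite{BaG}. The weight in Lemma \ref{lemfloor} is modelled on the best integral approximation of a Newton point in \cite{HV}.

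\section*{Notation}
\begin{itemize}
\item $\Gamma$ is the absolute Galois group of $F$. Let $k$ be an algebraic closure of $\breve F$ and $\hat k$ its completion. The letter $C$ denotes a varying complete algebraically closed extension of $\hat k$. We fix a uniformizer $\xi$ of $\Bp(\hat k)$. Then $\Bp=\Bp(C)$ is a $k$-algebra and a complete discrete valuation ring with uniformizer $\xi$, valuation $\val$ and fraction field $\BdR$.
\item $J$ is the $\sigma$-centralizer of $b$, a reductive group over $F$. We identify $J_{\breve F}$ with the centralizer in $G_{\breve F}$ of the slope morphism $\nu=\nu_b$.
\item $A\subseteq T$ are a maximal split torus and a maximal torus of $J$ over $F$. Then $T_k$ is a maximal torus of $G_k$, with Weyl group $W$. Let $K\subset k$ be a finite extension of $\breve F$ splitting $T$. Let $\mathcal N$ be the normalizer of $A$ in $J(F)$ and $W_J$ the relative Weyl group of $J$.
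\item $\fa=X_*(A)_\Q=X_*(T)_\Q^\Gamma$. It contains $\nu$. Let $\av:X_*(T)_\Q\to\fa$ be the Galois average. We fix a $W$- and $\Gamma$-invariant rational inner product $(\ ,\ )$ on $X_*(T)_\Q$.
\item A Borel subgroup always means a Borel subgroup $B$ of $G_k$ containing $T_k$. We write $\lambda\leq_B\lambda'$ if $\lambda'-\lambda$ is a non-negative rational combination of positive coroots. Further, $\rho_B$ is the half-sum of the positive roots and $\mu_B\in X_*(T)$ is the dominant representative of $\mu$.
\item For $\gamma\in\fa$ let $P_\gamma=M_\gamma N_\gamma\subseteq G_k$ be the parabolic subgroup given by the roots $\alpha$ with $\langle\alpha,\gamma\rangle\geq0$, where $M_\gamma$ is the centralizer of $\gamma$. Let $J_\gamma=J(F)\cap P_\gamma(k)$. The Bruhat decomposition reads $J(F)=J_\gamma\,\mathcal N J_{\gamma'}$ for all $\gamma,\gamma'\in\fa$.
\item $x_\lambda\in\Gr_G(C)=G(\BdR)/G(\Bp)$ is the class of $\lambda(\xi)^{-1}$, and $\Gr_{G,\mu}(C)=G(\Bp)x_\mu$. Let $\Sigma(\mu)\subset X_*(T)$ be the set of weights of the irreducible representation of the dual group with extremal weight $\mu$. We write $\Sigma_M(\mu)$ for the analogous set for a Levi subgroup $M$.
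\item All diamonds are base changed to $\Spd\hat k$. The topological space of $\Gr_{G,\mu}$ over a finite extension of $\breve F$ is the quotient by a profinite group preserving the strata, so this affects neither closures nor dimensions.
\item We have $\Gr_G(C,C^+)=\Gr_G(C)$. Thus a condition on $C$-valued points that is insensitive to extending $C$ defines a subset of $|\Gr_G|$ stable under generization. In a locally spatial diamond the generizations of a point form a chain, and morphisms are generizing \cite[\S11]{Sch}. The \emph{depth} of a point is the number of its proper generizations. The dimension of a subset as above is its Krull dimension, that is, the supremum of the depths of its points.
\end{itemize}

\section{The Harder-Narasimhan formalism via polytopes}

\subsection{Semi-infinite orbits}\label{secsemi}
Let $B$ be a Borel subgroup with unipotent radical $U$. We put $S_{B,\lambda}(C)=U(\BdR)x_\lambda$ and define $\lambda_B(x)$ by $x\in S_{B,\lambda_B(x)}(C)$. The sign of $\lambda$ is opposite to that in \cite{NV}. Let $\chi$ be a dominant character, and let $e_\chi$ be a highest weight vector of the corresponding irreducible representation $V_\chi$ of $G_k$. If $\dot x\in G(\BdR)$ represents $x$, then
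\begin{equation}\label{eqval}
\langle\chi,\lambda_B(x)\rangle=\val(\dot x^{-1}e_\chi),
\end{equation}
where $\val$ refers to the lattice $V_\chi\otimes_k\Bp$. Take $\dot x=u'\lambda_{B'}(x)(\xi)^{-1}$ with $u'$ in the unipotent radical of a second Borel subgroup $B'$. Looking at the component of weight $\chi$ in \eqref{eqval} gives
\begin{equation}\label{eqorth}
\lambda_B(x)\leq_B\lambda_{B'}(x).
\end{equation}
By \cite[Prop.~VI.3.1]{FS}, the condition $\lambda_B(x)\geq_B\lambda$ is closed on $|\Gr_G|$. For a parabolic subgroup $P=MN\supseteq B$, the Iwasawa decomposition defines an $M(\BdR)$-equivariant map $\pr_M:\Gr_G(C)\to\Gr_M(C)$, and $\lambda_B(x)=\lambda_{B\cap M}(\pr_M(x))$.

Let $\mathscr G$ be the classical affine Grassmannian of $G_k$. We define $\mathscr G_\mu$ and $\mathscr S_{B,\lambda}$ in it with the same signs as above. Since $C$ has characteristic $0$, the map $\Bp\to C$ has a $k$-algebra section $\iota$, and $\iota$ can be extended to any larger $C$. It induces $C[\![\xi]\!]\cong\Bp$, hence a $G(k)$-equivariant bijection
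\begin{equation}\label{eqbij}
\mathscr G(C)\cong\Gr_G(C)
\end{equation}
that respects Schubert cells and semi-infinite orbits. By \cite[Thm.~3.2]{MV}, the variety $\mathscr S_{B,\lambda}\cap\mathscr G_\mu$ is non-empty if and only if $\lambda\in\Sigma(\mu)$, and then has dimension $\langle\rho_B,\mu_B-\lambda\rangle$. In particular $\lambda_B(x)\in\Sigma(\mu)$ for $x\in\Gr_{G,\mu}(C)$.

\subsection{Canonical reductions}
For $x\in\Gr_G(C)$ and $\gamma\in\fa$ we set
\[
\Pi(x)=\conv\{\av(\lambda_B(x))-\nu\mid B\text{ a Borel subgroup}\},\qquad d_x(\gamma)=\min_{y\in\Pi(x)}(\gamma,y).
\]
Let $h(x)\in\fa$ be the point of the rational polytope $\Pi(x)$ that is nearest to $0$.

\begin{lemma}\label{lempol}
Let $x\in\Gr_G(C)$ and $\gamma,v\in\fa$.
\begin{enumerate}
\item $d_x(\gamma)=(\gamma,\lambda_B(x)-\nu)$ for every $B\subseteq P_\gamma$.
\item $d_{gx}(\gamma)=d_x(\gamma)$ for $g\in P_\gamma(k)$, and $\Pi(nx)=n\Pi(x)$ for $n\in\mathcal N$.
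\item We have $h(x)=v$ if and only if $v\in\Pi(x)$ and $d_x(v)=|v|^2$. This holds if and only if $v+\nu\in\conv\{\av(\lambda_B(x))\mid B\subseteq P_v\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows from \eqref{eqorth}. For the first part of (2), apply \eqref{eqval} to a multiple $\chi$ of $(\gamma,\cdot)$, for which the line $ke_\chi$ is $P_\gamma$-stable. An element $n\in\mathcal N$ fixes $\nu$. It can be written as $n'l$, where $n'\in G(k)$ normalizes $T$ and $l\in G(k)$ centralizes $A$. Thus $d_{nx}(n\gamma)=d_{lx}(\gamma)=d_x(\gamma)$ for all $\gamma$, which is the second part.

The first equivalence in (3) is the usual characterization of the nearest point. It says that $v$ lies in the face of $\Pi(x)$ on which $(v,\cdot)$ is minimal. By (1), this face contains the points attached to all $B\subseteq P_v$. Conversely, each of its vertices is the unique minimum on $\Pi(x)$ of $(\gamma,\cdot)$ for some $\gamma$ arbitrarily close to $v$. Then $P_\gamma\subseteq P_v$, and by (1) the vertex is attached to some $B\subseteq P_v$.
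\end{proof}

\begin{definition}\label{defstrata}
For $v\in\fa$ let $Z_v(C)$ be the set of $x\in\Gr_G(C)$ with $h(jx)=v$ for all $j\in J_v$. By Lemma \ref{lempol}(3) it suffices to test $j\in J(F)\cap M_v(k)$. The Harder-Narasimhan stratum for $v$ is
\[
\St v=J(F)\cdot(Z_v\cap\Gr_{G,\mu}).
\]
It only depends on the $W_J$-orbit of $v$.
\end{definition}

\begin{remark}
This is a restatement of the usual definition. Filtrations of isocrystals split, so every $\Q$-filtration of the $G$-isocrystal of $b$ is $J(F)$-conjugate to one defined by some $\gamma\in\fa$. By Lemma \ref{lempol}(1), $d_x(\gamma)$ is the pairing of $\gamma$ with the slope vector of the corresponding reduction of $\E_{b,x}$. By Lemma \ref{lempol}(3), the condition $x\in Z_v(C)$ then says that the reduction to $P_v$ has the $P_v$-regular slope vector $v$ and that $\pr_{M_v}(x)$ is semi-stable. These are the properties of the canonical reduction, compare \cite[\S3.2]{NV} and \cite[\S3]{CT}.

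For basic $b$, two elements of $\fa$ are $W_J$-conjugate if and only if they are $W$-conjugate, and we obtain the strata of \cite{NV}. For general $b$, recording only the $W$-orbit of $v$ gives a coarser decomposition whose strata are finite unions of ours.
\end{remark}

The next lemma is Kempf's argument in our setting.

\begin{lemma}\label{lemkempf}
A point $x$ lies in $Z_v(C)$ if and only if $h(x)=v$ and $|h(jx)|\leq|v|$ for all $j\in J(F)$. The strata for $v\in\fa/W_J$ form a partition of $\Gr_{G,\mu}$.
\end{lemma}
\begin{proof}
Let $x\in Z_v(C)$, $j\in J(F)$ and $v'=h(jx)$. Write $j=j_1nj_2\in J_{v'}\mathcal NJ_v$. Since $v\in\Pi(j_2x)$, we get
\[
|v'|^2=d_{jx}(v')=d_{j_2x}(n^{-1}v')\leq(n^{-1}v',v).
\]
Hence $|v'|\leq|v|$, with equality only if $v'=nv$. This proves one implication and the disjointness of the strata. Conversely, let $h(x)=v$ and $j\in J_v$. Then $d_{jx}(v)=|v|^2$, so $|h(jx)|\leq|v|$ forces $h(jx)=v$. Finally, only finitely many polytopes occur on $\Gr_{G,\mu}$. Thus $|h|$ attains a maximum on every $J(F)$-orbit, and the strata cover $\Gr_{G,\mu}$.
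\end{proof}

\subsection{General translates}
Let $r$ be so large that the positive loop groups act on $\Gr_{G,\mu}$ and on $\mathscr G_\mu$ through their truncations modulo $\xi^r$. Recall that $\Bp/\xi^r$ is a Banach algebra over $K$.

\begin{lemma}\label{lemcont}
\begin{enumerate}
\item Let $x\in\Gr_{G,\mu}(C,C^+)$. If $g_n\to g$ in $G(\Bp/\xi^r)$, then $g_nx\to gx$ in $|\Gr_{G,\mu}|$.
\item If $\Omega\subseteq|\Gr_{G,\mu}|$ is closed and $J_v$-stable, then $J(F)\cdot\Omega$ is closed.
\end{enumerate}
\end{lemma}
\begin{proof}
For a profinite set $S$ and a perfectoid $\hat k$-algebra $R$ we have $\Bp(C^0(S,R))/\xi^r=C^0(S,\Bp(R)/\xi^r)$. For $S=\mathbb N\cup\{\infty\}$, the sequence in (1) therefore defines a morphism $\underline S\times\Spa(C,C^+)\to\Gr_{G,\mu}$, which proves (1). Taking for $S$ a compact open subgroup of $J(F)$, we see that $J(F)$ acts continuously on $|\Gr_{G,\mu}|$. As $J(F)/J_v$ is compact, $J(F)\cdot\Omega=J'\cdot\Omega$ for a compact subset $J'$. This implies (2).
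\end{proof}

\begin{lemma}\label{lemgen}
Let $x\in\Gr_{G,\mu}(C)$, and let $Q\supseteq T_k$ be a parabolic subgroup of a Levi subgroup of $G_k$.
\begin{enumerate}
\item For all $B$ and $\lambda$, the set $\{g\in G(k)\mid\lambda_B(gx)\geq_B\lambda\}$ is Zariski closed.
\item There is a sequence $q_n\to1$ in $Q(K)$ such that
\[
\lambda_B(jq_nx)\leq_B\lambda_B(jqx)\quad\text{and hence}\quad\Pi(jq_nx)\supseteq\Pi(jqx)
\]
for all $n$, all $B$, all $j\in J(F)$ and all $q\in Q(k)$.
\end{enumerate}
We call the points $q_nx$ general $Q$-translates of $x$.
\end{lemma}
\begin{proof}
By \eqref{eqval}, the condition in (1) says that for each dominant $\chi$ the vector $g^{-1}e_\chi$ lies in a certain $k$-subspace of $V_\chi$. This proves (1).

The root groups of $Q$ and a splitting of $T_K$ give coordinates over $K$ on an open neighbourhood of $1$ in $Q$. Let $F_1\subset k$ be a finitely generated extension of $F$ over which the following are defined: $Q$ with these coordinates, the embedding $J_k\to G_k$, and the finitely many sets in (1) with $\lambda\in\Sigma(\mu)$. Then $J(F)\subseteq G(F_1)$. The transcendence degree of $\breve F$ over $F$ is infinite, so we can choose $t_1,\dots,t_{\dim Q}\in\breve F$ algebraically independent over $F_1$. Let $q_n$ have coordinates $p^nt_i$ in the root groups and $1+p^nt_i$ in the torus. Then $q_n\to 1$, and $q_n$ lies over the generic point of the $F_1$-variety $Q$.

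Given $j$ and $B$, put $\lambda=\lambda_B(jq_nx)$. The set of $q\in Q(k)$ with $\lambda_B(jqx)\geq_B\lambda$ is closed, is defined over $F_1$ and contains $q_n$. So it is all of $Q(k)$. The inclusion of polytopes follows from Lemma \ref{lempol}(1).
\end{proof}

\section{Comparison with the classical affine Grassmannian}\label{seccomp}

In this section we fix a Borel subgroup $B$ and $\lambda\in\Sigma(\mu)$.

\subsection{Dimensions}

\begin{prop}\label{propdim}
We have $\dim(S_{B,\lambda}\cap\Gr_{G,\mu})=\langle\rho_B,\mu_B-\lambda\rangle$.
\end{prop}
\begin{proof}
We cut the intersection into finitely many pieces, each of which has the same dimension as its classical counterpart. The proposition then follows from \cite[Thm.~3.2]{MV}.

Let $\mathcal I\subset L^+G$ be the Iwahori subgroup attached to $B$, and let $\widetilde W$ be the extended affine Weyl group. The set $\Gr_{G,\mu}(C)$ is a finite union of $\mathcal I(C)$-orbits, indexed by cosets in $\widetilde W/W$. Fix one of these cosets, and let $s_1\cdots s_l\tau$ be a reduced expression of its shortest element, with $\tau$ of length $0$. Consider the Demazure varieties
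\[
D_i=\mathcal P_{s_1}\times^{\mathcal I}\dots\times^{\mathcal I}\mathcal P_{s_i}/\mathcal I,\qquad 0\leq i\leq l,
\]
of \cite[\S19.3]{SW} and \cite[\S VI.5]{FS}. They are spatial diamonds, and the base change of $D_i\to D_{i-1}$ to a geometric point $\Spa(C,C^+)$ is the diamond of $\mathbb P^1_{(C,C^+)}$. A $C$-valued point of $D_i$ is a gallery $(y_0=1,y_1,\dots,y_i)$ in $G(\BdR)/\mathcal I(C)$. Let $D_i^\circ$ be the locus where any two consecutive terms are distinct. For every $C$, the morphism $D_l\to\Gr_{G,\leq\mu}$ given by $y_l\tau$ maps $D_l^\circ(C)$ bijectively onto the chosen orbit. Hence it is injective on $|D_l^\circ|$. Being generizing, it preserves the depth of the points of $D_l^\circ$.

The $U(\BdR)$-orbits on $G(\BdR)/\mathcal I(C)$ are indexed by $\widetilde W$. For a sequence $(u_0=1,u_1,\dots,u_l)$ in $\widetilde W$, let $\Omega_i\subseteq D_i^\circ$ be the locus where $y_j$ lies in the orbit of $u_j$ for all $j\leq i$. The preimage of $S_{B,\lambda}$ in $D_l^\circ$ is the union of the sets $\Omega_l$ for which $u_l\tau$ lies in the coset in $\widetilde W/W$ of $x_\lambda$.

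Over a point of $\Omega_{i-1}(C)$, the line $y_{i-1}\mathcal P_{s_i}(C)/\mathcal I(C)$ is a $U(\BdR)$-translate of the line through $u_{i-1}$ and $u_{i-1}s_i$. One of the two affine root groups for the wall between these alcoves lies in $U(\BdR)$. It fixes one of the two points and is transitive on the rest of the line. Thus the fibres of $\Omega_i(C)\to\Omega_{i-1}(C)$ are all of the same form, namely empty, a single point, or the complement of one or of two points in $\mathbb P^1(C)$. The form only depends on $(u_{i-1},s_i,u_i)$, and it is the same in the classical affine flag variety. In particular only finitely many $\Omega_l$ are non-empty. Fix one of them, and let $d_i$ be the number of steps $j\leq i$ with infinite fibres. The classical counterpart of $\Omega_l$ has dimension $d_l$.

\emph{Claim.} Every point of $\Omega_i$ is the image of the closed point under a quasi-pro-\'etale map $\Spa(C,C^+)\to D_i$ such that $C^+$ has rank at most $d_i+1$. The rank $d_i+1$ occurs.

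This is clear for $i=0$. Let $z\in\Omega_i$, and choose such a map for its image in $\Omega_{i-1}$. The base change $\mathbb P^{1,\diamond}_{(C,C^+)}\to D_i$ is quasi-pro-\'etale. We lift $z$ to it and take the completed algebraic closure of the residue field, which gives a quasi-pro-\'etale geometric point over $z$. If the fibres are single points, the lift is $C$-rational and the rank does not grow. In general, the residue field is the completion of an extension of $C$ of transcendence degree at most one, so the rank grows by at most one. There is a specialization of the Gauss point for which it grows by exactly one. This point is not $C$-rational, so it lies over $\Omega_i$ if the fibres are infinite. This proves the claim.

The image of a map as in the claim is the set of generizations of the given point. The map is also injective. Indeed, two points with the same image are dominated by a point of $\Spa(C,C^+)\times_{D_i}\Spa(C,C^+)$. This space is pro-\'etale over both factors, so the two valuations have the same finite rank and therefore coincide. Hence the depth is the rank of $C^+$ minus one, and $\dim\Omega_l=d_l$.
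\end{proof}

\subsection{Closures}
We use two results from commutative algebra. By Zariski's local uniformization theorem \cite{Zar}, every valuation ring containing $k$ is a filtered colimit of smooth $k$-algebras. By \cite[Tag 07CM]{Stacks}, if $I$ is a nilpotent ideal of a ring $R$ and $\mathcal A$ is a flat $R$-algebra such that $\mathcal A/I\mathcal A$ is a filtered colimit of smooth $R/I$-algebras, then $\mathcal A$ is a filtered colimit of smooth $R$-algebras.

\begin{thm}\label{thmcomp}
Let $x\in\Gr_{G,\mu}(C,C^+)$, and let $\iota$ be any section as in Section \ref{secsemi}. The following are equivalent.
\begin{enumerate}
\item The point of $|\Gr_{G,\mu}|$ underlying $x$ lies in the closure of $S_{B,\lambda}\cap\Gr_{G,\mu}$.
\item Under \eqref{eqbij}, $x$ is a $C$-valued point of the Zariski closure of $\mathscr S_{B,\lambda}\cap\mathscr G_\mu$ in $\mathscr G_\mu$.
\end{enumerate}
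\end{thm}
\begin{proof}
Assume (2). Then there are a smooth affine curve $D$ over $C$, a point $c\in D(C)$ and a morphism $\phi:D\to\mathscr G_{\mu,C}$ with $\phi(c)=x$ that maps $D\setminus\{c\}$ to $\mathscr S_{B,\lambda}$. Passing to an \'etale neighbourhood of $c$, we may assume that $\phi=gx_\mu$ for some $g\in G(\mathcal O(D)[\xi]/\xi^r)$, and that there is an \'etale map $s:D\to\mathbb A^1_C$ with $s(c)=0$.

View $\Bp/\xi^r$ as a $C$-algebra via $\iota$. By the implicit function theorem over this Banach $K$-algebra, there are points $c_n'\in D(\Bp/\xi^r)$ for $n\gg0$ with $s(c_n')=p^n$ and $c_n'\to\iota(c)$. Let $c_n\in D(C)\setminus\{c\}$ be the reduction of $c_n'$. Both $c_n'$ and $\iota(c_n)$ lift $c_n$ and have image $p^n$ under $s$. Since $s$ is \'etale, they agree. Hence $\iota(f(c_n))\to\iota(f(c))$ for every $f\in\mathcal O(D)$, and so $\iota(g(c_n))\to\iota(g(c))$ in $G(\Bp/\xi^r)$. Now Lemma \ref{lemcont}(1) gives (1).

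Assume (1). We first spread $x$ out over a product of points. Let $\mathcal U$ be a quasi-compact open neighbourhood of $x$ in $\Gr_{G,\mu}$. The map $L^+G\to\Gr_{G,\mu}$ is a surjection of v-sheaves \cite[Prop.~VI.2.4]{FS}. So there is an affinoid perfectoid cover $\Spa(R_0,R_0^+)\to\mathcal U$ given by $gx_\mu$ with $g\in G(\Bp(R_0))$. Choose geometric points $\Spa(C_i,C_i^+)$ of this cover, indexed by a set $I$, that exhaust the preimage of $S_{B,\lambda}$. For $I'\subseteq I$ put
\[
R_{I'}^+=\prod_{i\in I'}C_i^+,\qquad R_{I'}=R_{I'}^+[1/p].
\]
The image of the spectral map $|\Spa(R_I,R_I^+)|\to|\mathcal U|$ is pro-constructible and contains $S_{B,\lambda}\cap\mathcal U$. The closure of a pro-constructible set consists of the specializations of its points. Hence the image contains a generization of $x$. Condition (2) does not involve $C^+$, and is insensitive to enlarging $C$ and extending $\iota$. We may thus assume that there is a continuous $\hat k$-algebra map $R_I\to C$ under which $gx_\mu$ becomes $x$.

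The subsets $I'$ such that this map factors through $R_{I'}$ form an ultrafilter on $I$. Taking the colimit over it, let
\[
\mathcal A=\varinjlim\Bp(R_{I'})/\xi^r,\qquad V=\mathcal A/\xi=\varinjlim R_{I'}.
\]
Then $\mathcal A$ is flat over $k[\xi]/\xi^r$ and maps to $\Bp(C)/\xi^r$. The ring $V$ is a localization of an ultraproduct of valuation rings, hence is a valuation ring, and it contains $k$. By the two results recalled above, $\mathcal A$ is a filtered colimit of smooth $k[\xi]/\xi^r$-algebras.

Choose finitely many dominant characters $\chi$ spanning $X^*(T)_\Q$. Let $f\in k[G]$ run through the coordinates of the maps $g'\mapsto g'^{-1}e_\chi$ in bases of weight vectors. By \eqref{eqval}, we may have chosen $r$ so large that the condition $\lambda_B(g'x_\mu)=\lambda$ on a positive loop $g'$ only depends on the numbers $\min\{r,\val f(g')\}$. For the images of $g$ in the groups $G(\Bp(C_i))$, these numbers take constant values $m_f$ on some member $I'$ of the ultrafilter. An element of $\Bp(R_{I'})$ is divisible by $\xi$ as soon as its images in all $C_i$, $i\in I'$, vanish. Applying this repeatedly we obtain relations
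\begin{equation}\label{eqrel}
f(g)=\xi^{m_f}a_f
\end{equation}
in $\mathcal A$, where each $a_f$ has non-zero image in $V$. If $m_f=r$, we take $a_f=1$.

The elements $g$ and $a_f$ and the relations \eqref{eqrel} come from a smooth $k[\xi]/\xi^r$-algebra $\mathcal A_0$ mapping to $\mathcal A$. Since $\mathcal A$ is local, we may assume that $\Spec\mathcal A_0$ is connected. Let $\mathscr X$ be its Weil restriction to $k$. This is an iterated affine bundle over the smooth connected variety $\Spec\mathcal A_0/\xi$, so it is irreducible. The element $gx_\mu$ defines a morphism $\mathscr X\to\mathscr G_\mu$. The open subset of $\mathscr X$ where all $a_f$ are units is non-empty, because their product is non-zero in $V$. By \eqref{eqrel} this subset is mapped to $\mathscr S_{B,\lambda}$. Hence all of $\mathscr X$ is mapped to the Zariski closure of $\mathscr S_{B,\lambda}\cap\mathscr G_\mu$. Finally, the composition
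\[
\mathcal A_0\to\mathcal A\to\Bp(C)/\xi^r\cong C[\xi]/\xi^r
\]
is a $C$-valued point of $\mathscr X$ with image $x$. This proves (2).
\end{proof}

\section{The dimension formula}

Let $v\in\fa$. We write $P=P_v$ and $M=M_v$, and fix a Borel subgroup $B\subseteq P$.

\begin{definition}
Let $W_M$ be the Weyl group of $M$. We set
\[
\Sigma(\mu,v)=\{\lambda\in\Sigma(\mu)\mid v+\nu\in\conv(\av(W_M\lambda))\},\qquad
\Omega_v=\bigcup_{\lambda\in\Sigma(\mu,v)}S_{B,\lambda}\cap\Gr_{G,\mu}.
\]
\end{definition}

\begin{prop}\label{propdense}
The subsets $Z_v\cap\Gr_{G,\mu}$ and $\Omega_v$ of $|\Gr_{G,\mu}|$ have the same dimension and the same closure. This closure is stable under $P(k)$.
\end{prop}
\begin{proof}
Let $x\in\Gr_{G,\mu}(C)$, and let $\eta$ be such that $\pr_M(x)\in\Gr_{M,\eta}(C)$. For a Borel subgroup $B'\subseteq P$ let $\eta_{B'}\in W_M\eta$ be antidominant for $B'\cap M$. For every $m\in M(k)$ we have $\lambda_{B'}(mx)\in\Sigma_M(\eta)$, hence $\lambda_{B'}(mx)\geq_{B'}\eta_{B'}$.

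Equality holds for some $m$. To see this, write $\pr_M(x)=gx_{\eta_{B'}}$ with $g\in M(\Bp)$. Let $U'$ be the unipotent radical of $B'\cap M$, and let $B''\subseteq M$ be the opposite Borel subgroup. Since $M(k)$ is Zariski dense in $M_C$, some $mg$ reduces modulo $\xi$ into the big cell $U'B''$. Then $mg\in U'(\Bp)B''(\Bp)$, and $B''(\Bp)$ fixes $x_{\eta_{B'}}$.

By Lemma \ref{lemgen}, every general $M$-translate $x'$ of $x$ therefore satisfies
\begin{equation}\label{eqgeneric}
\lambda_{B'}(jx')=\eta_{B'}\qquad\text{for all }B'\subseteq P\text{ and }j\in J(F)\cap M(k).
\end{equation}
In particular $\eta\in\Sigma(\mu)$. Let $\Omega'\subseteq\Gr_{G,\mu}$ be the $P(k)$-stable set of those $x$ for which $\eta\in\Sigma(\mu,v)$. For $B'\subseteq P$ we have $W_M\lambda_{B'}(x)\subseteq\conv(W_M\eta)$. Hence $\Omega'$ contains $\Omega_v$, and by Lemma \ref{lempol}(3) also $Z_v\cap\Gr_{G,\mu}$. Conversely, let $x\in\Omega'(C)$. By \eqref{eqgeneric} and Lemma \ref{lempol}(3), its general $M$-translates lie in $Z_v\cap\Omega_v$. They converge to $x$ by Lemma \ref{lemcont}(1). They have the same depth as $x$, because $M(K)$ acts by automorphisms. Thus both subsets have the same closure and the same dimension as $\Omega'$.
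\end{proof}

\begin{thm}\label{thmdim}
Let $G$, $\mu$ and $b$ be arbitrary. The stratum $\St v$ is non-empty if and only if $\Sigma(\mu,v)\neq\emptyset$. In that case, for any Borel subgroup $B\subseteq P_v$,
\[
\dim\St v=\max_{\lambda\in\Sigma(\mu,v)}\langle\rho_B,\mu_B-\lambda\rangle.
\]
The same holds for the stratum in the closed Schubert cell $\Gr_{G,\leq\mu}$.
\end{thm}
\begin{proof}
The stratum is a union of translates of $Z_v\cap\Gr_{G,\mu}$, and dimensions are suprema of depths. So the assertions for $\Gr_{G,\mu}$ follow from Propositions \ref{propdense} and \ref{propdim}. If $\Gr_{G,\mu'}\subseteq\Gr_{G,\leq\mu}$, then $\Sigma(\mu',v)\subseteq\Sigma(\mu,v)$ and $\langle\rho_B,\mu'_B\rangle\leq\langle\rho_B,\mu_B\rangle$. This gives the last assertion.
\end{proof}

The non-emptiness statement is a variant of the criterion of Chen and Tong. What is new is the dimension for non-minuscule $\mu$.

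\section{Closure relations}

For $v\in\fa$ and $B\subseteq P_v$ let $Y_v\subseteq\mathscr G_\mu$ be the Zariski closure of
\[
\bigcup_{\lambda\in\Sigma(\mu,v)}\mathscr S_{B,\lambda}\cap\mathscr G_\mu.
\]
It is the part in $\mathscr G_\mu$ of a finite union of Mirkovi\'c-Vilonen cycles. By Theorem \ref{thmcomp} and Proposition \ref{propdense}, the bijection \eqref{eqbij} identifies $Y_v(C)$ with the set of $C$-valued points of the closure of $Z_v\cap\Gr_{G,\mu}$, for every choice of $\iota$. In particular, $Y_v$ is $P_v$-stable and independent of $B$, and $nY_v=Y_{nv}$ for $n\in\mathcal N$.

\begin{thm}\label{thmclos}
Let $G$, $\mu$ and $b$ be arbitrary, and let $v,v'\in\fa$.
\begin{enumerate}
\item The set of $C$-valued points of the closure of $\St v$ in $|\Gr_{G,\mu}|$ is $J(F)\cdot Y_v(C)$.
\item This closure meets $\St{v'}$ if and only if $h(y)\in W_Jv'$ for some $y\in Y_v(k)$.
\item It contains $\St{v'}$ if and only if $Y_{v'}\subseteq\bigcup_{w\in W_J}Y_{wv}$.
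\end{enumerate}
\end{thm}
\begin{proof}
Assertion (1) follows from the preceding discussion and Lemma \ref{lemcont}(2).

Suppose that the closure meets $\St{v'}$. By (1) there are $j\in J(F)$ and $x\in Y_v(C)\cap jZ_{v'}(C)$. Write $j=j_1nj_2\in J_v\mathcal NJ_{v'}$. Then $j_1^{-1}x$ lies in $Y_v(C)\cap nZ_{v'}(C)$, so $h(j_1^{-1}x)=nv'$. The locus in $Y_v$ where all $\lambda_B$ take prescribed values is a locally closed $k$-subvariety. Thus $h$ also takes the value $nv'$ on $Y_v(k)$.

Conversely, let $y\in Y_v(k)$ be as in (2). Changing $v'$ in its orbit, we may assume $h(y)=v'$. Put $M'=M_{v'}$ and $Q=P_v\cap M'$, and let $x\in Y_v(k)$ be a general $Q$-translate of $y$. We show that $x$ lies in $Z_{v'}$. Let $j\in J(F)\cap M'(k)$ and $\gamma\in\fa$. The Bruhat decomposition for the centralizer of $v'$ in $J$ gives $j=j_1nj_2$, where $j_1\in J_\gamma$, the element $n\in\mathcal N$ fixes $v'$, and $j_2\in J(F)\cap Q(k)$. Lemma \ref{lemgen}(2) with $q=j_2^{-1}$ shows that $\Pi(j_2x)\supseteq\Pi(y)\ni v'$. Hence
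\[
d_{jx}(\gamma)=d_{j_2x}(n^{-1}\gamma)\leq(n^{-1}\gamma,v')=(\gamma,v').
\]
As $\gamma$ was arbitrary, $v'\in\Pi(jx)$. Moreover $d_{jx}(v')=d_y(v')=|v'|^2$. Thus $h(jx)=v'$, which finishes the proof of (2).

The condition in (3) is sufficient by (1). For its necessity, let $Y'$ be an irreducible component of $Y_{v'}$. It is stable under the connected group $P_{v'}$. For $C$ large enough there is an $x\in Y'(C)$ over the generic point of $Y'$. This point lies in the closure of $\St{v'}$, hence by assumption and (1) in $jY_v(C)$ for some $j\in J(F)$. Therefore $Y'\subseteq jY_v$. Writing $j\in J_{v'}nJ_v$ with $n\in\mathcal N$, we obtain $Y'\subseteq nY_v=Y_{nv}$.
\end{proof}

\begin{cor}\label{corminus}
Let $\mu$ be minuscule and $B\subseteq P_v$. Let $\Xi$ be the set of $\eta\in W\mu$ with $\eta\geq_B\lambda$ for some $\lambda\in\Sigma(\mu,v)$. The closure of $\St v$ meets $\St{v'}$ if and only if, after replacing $v'$ by a suitable $W_J$-conjugate and putting $M'=M_{v'}$, there is an $\eta\in\Xi$ with
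\[
v'+\nu\in\conv\{\av(\eta')\mid\eta'\in W_{M'}\eta,\ \eta'\geq_{B\cap M'}\eta\}.
\]
\end{cor}
\begin{proof}
Here $\mathscr G_\mu$ is a flag variety and $\mathscr S_{B,\eta}\cap\mathscr G_\mu$ is the cell $Bx_\eta$. Since $\mu$ is minuscule, the closure of this cell contains $x_{\eta'}$ if and only if $\eta'\geq_B\eta$, and similarly for $M'$. So $Y_v$ is the union of the cells for $\eta\in\Xi$.

The condition $h(y)=v'$ only depends on $\pr_{M'}(y)$, which lies in the closure of $Ty$. In Theorem \ref{thmclos}(2) we may thus restrict to $y\in(B\cap M')x_\eta$ with $\eta\in\Xi$. All $x_{\lambda_{B'}(y)}$ lie in the closure of $Ty$, so $\Pi(y)+\nu$ is contained in the displayed convex hull. By semi-continuity of the $\lambda_{B'}$, equality holds on a dense open subset of the cell. Finally, $(v',\cdot)$ is constant on $\Pi(y)$, so $h(y)=v'$ is equivalent to $v'\in\Pi(y)$.
\end{proof}

For non-basic $b$, these criteria do not reduce to the dominance order. This can happen for two different reasons.

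\begin{ex}\label{ex1}
Let $G=\GL_3$, $\E_b=\mathcal O(\frac12)\oplus\mathcal O$ and $\mu=(1,0,0)$. Then $\Gr_{G,\mu}=\mathbb P^{2,\diamond}$ parametrizes lines $\ell$ in the fibre of $\E_b$ at $\infty$. The two summands are the only non-trivial proper sub-isocrystals, and the modification raises the degree of a summand exactly if its fibre contains $\ell$. So there are two unstable strata: a projective line with slopes $(1,1,0)$, and a point outside this line with slopes $(1,\frac12,\frac12)$. Both are closed, although $(1,\frac12,\frac12)\leq(1,1,0)$.
\end{ex}

In this example the two canonical filtrations are opposite to each other. In the next one they coincide.

\begin{ex}\label{ex2}
Let $G=\GL_4$ with the upper triangular Borel subgroup $B$, let $\mu=(3,2,1,0)$, and let $b$ be diagonal with $-\nu=(30,20,10,0)$. Then $J=T$, and $\lambda-\nu$ is strictly dominant for all $\lambda\in\Sigma(\mu)$. By Lemma \ref{lempol}(3), the strata are exactly the intersections $S_{B,\lambda}\cap\Gr_{G,\mu}$, with $v=\lambda-\nu$. Consider
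\[
\lambda=(0,3,2,1)\leq_B\lambda'=(2,1,3,0).
\]
Let $B'$ be the Borel subgroup for the ordered basis $(e_1,e_2,e_4,e_3)$, and let $c(x)$ be the third coordinate of $\lambda_{B'}(x)$. The condition $c(x)\leq2$ is closed. Let $x\in S_{B,\lambda}\cap\Gr_{G,\mu}$ and $M=\GL_2\times\GL_2$. By the proof of Proposition \ref{propdense}, $\pr_M(x)\in\Gr_{M,\eta}$ with $\eta\in\Sigma(\mu)$ and $\lambda\in\Sigma_M(\eta)$. This forces $\eta\in W_M(3,0,2,1)$, so $c(x)\leq2$. On $S_{B,\lambda'}$, however, \eqref{eqorth} gives $c\geq3$. Thus the closure of the stratum for $\lambda-\nu$ does not meet the stratum for $\lambda'-\nu$.
\end{ex}

\section{Modifications of semi-stable bundles}

If $b$ is basic, the stratification for $(G,b)$ agrees with that for $(J,1)$ up to a shift of the indices by $\nu$, see \cite[\S8]{NV}. From now on we thus assume $b=1$, so that $J=G$ and $\nu=0$, and we omit $b$ from the notation. The group $G$ is still arbitrary.

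\subsection{Statement of the result}
We fix a minimal $F$-parabolic subgroup containing $A$ and a Borel subgroup $B$ inside it. We drop $B$ from the notation $\leq_B$, $\rho_B$, $S_{B,\lambda}$, and take $\mu$ dominant. The group $\Gamma$ acts on the based root datum, and this action fixes $\fa$ pointwise. Let $\lambda^\diamond$ denote the average of $\lambda\in X_*(T)$ under this action. For an orbit $o$ of simple roots let $\omega_o$ be the sum of the corresponding fundamental weights. For dominant $v\in\fa$ let $I(v)$ be the set of orbits that are not contained in $M_v$. These are the break points of $v$.

Recall from \cite[Def.~3.14]{NV} that $B(G)_{\HN}$ consists of the classes represented by a basic element of $M_v$ with Newton point $v$, for some dominant $v\in\fa$. Let $\mathcal H(\mu)$ be the set of Newton points of the elements of $B(G,\mu)\cap B(G)_{\HN}$. By \cite[Prop.~3.13(1)]{NV}, every non-empty stratum of $\Gr_{G,\mu}$ is indexed by an element of $\mathcal H(\mu)$. For $v\in\mathcal H(\mu)$ and $\lambda\in\Sigma(\mu)$, the difference $\lambda^\diamond-v$ lies in the span of the coroots, and
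\begin{equation}\label{eqint}
\langle\omega_o,\lambda-v\rangle\in\Z\qquad\text{for all }o\in I(v).
\end{equation}
Indeed, the image of $\lambda$ in $\pi_1(M_v)_\Gamma$ and the Kottwitz point of the basic element agree in $\pi_1(G)_\Gamma$, so they differ by an integral combination of coroots.

We write $\lambda\succeq v$ if all integers in \eqref{eqint} are non-negative. For $x\in S_\lambda(C)$ this means that the reduction of $\E_{1,x}$ to $P_v$ has slope vector $\geq v$. Moreover,
\begin{equation}\label{eqsigma}
\Sigma(\mu,v)=\{\lambda\in\Sigma(\mu)\mid\langle\omega_o,\lambda-v\rangle=0\text{ for all }o\in I(v)\}.
\end{equation}
Here the inclusion from left to right holds because these $\omega_o$ are invariant under $W_{M_v}$ and $\Gamma$. Conversely, for $\lambda$ in the right hand side, $v$ is the image under $\av$ of the barycentre of $W_{M_v}\lambda$.

\begin{thm}\label{thmbasic}
Let $v,v'\in\mathcal H(\mu)$.
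\begin{enumerate}
\item The stratum $\So v$ is non-empty, and its closure in $|\Gr_{G,\mu}|$ is
\[
G(F)\cdot\bigcup_{\lambda\succeq v}\bigl(S_\lambda\cap\Gr_{G,\mu}\bigr).
\]
\item This closure meets $\So{v'}$ if and only if $v\leq v'$. In fact, there is a point of $\So{v'}$ that lies in the closures of the strata for all $v\leq v'$ in $\mathcal H(\mu)$.
\item It contains $\So{v'}$ if and only if $\lambda\succeq v$ for every $\lambda\in\Sigma(\mu,v')$.
\end{enumerate}
\end{thm}

The non-emptiness of $\Sigma(\mu,v)$ implicit in (1) is essentially the conjecture of Kottwitz and Rapoport proved by Gashi \cite{Gas}. Here it comes out of the description of the closure.

\subsection{The closure of a stratum}

\begin{lemma}\label{lemrank1}
Let $\alpha$ be a simple root with $\langle\alpha,\lambda\rangle>0$. Then $S_\lambda\cap\Gr_{G,\mu}$ is contained in the closure of $S_{\lambda-\alpha^\vee}\cap\Gr_{G,\mu}$.
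\end{lemma}
\begin{proof}
Put $a=\langle\alpha,\lambda\rangle$, and let $u_{\pm\alpha}$ be the root homomorphisms coming from a map $\mathrm{SL}_2\to G_K$. The point $x_\lambda$ is fixed by $u_\alpha(z)$ if $\val z\geq-a$, and by $u_{-\alpha}(z)$ if $\val z\geq a$. Hence any $x\in S_\lambda(C)$ can be written as $u\,u_\alpha(z)x_\lambda$ with $m:=-\val z\geq a$. Here $u$ lies in the unipotent radical of the parabolic subgroup generated by $B$ and $u_{-\alpha}$.

Let $c=p^n\xi^{m-1}\in\Bp$ and $d=1+cz$. Then $\val d=-1$ and $\val(c/d)=m\geq a$. The identity
\[
u_{-\alpha}(c)\,u_\alpha(z)=u_\alpha(z/d)\,\alpha^\vee(d)^{-1}\,u_{-\alpha}(c/d)
\]
shows that $u_{-\alpha}(c)x\in S_{\lambda-\alpha^\vee}(C)$. These points lie in the same Schubert cell as $x$. By Lemma \ref{lemcont}(1) they converge to $x$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbasic}(1)]
The set $X_v=\bigcup_{\lambda\succeq v}S_\lambda\cap\Gr_{G,\mu}$ is closed and contains $\Omega_v$. It also contains $x_\mu$, since $v\leq\mu^\diamond$. By Proposition \ref{propdense} and Lemma \ref{lemcont}(2) it suffices to show that $\Omega_v$ is dense in $X_v$.

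Let $\lambda\in\Sigma(\mu)\setminus\Sigma(\mu,v)$ with $\lambda\succeq v$. Let $\Delta'$ be the set of simple roots that remain after removing the orbits $o\in I(v)$ with $\langle\omega_o,\lambda-v\rangle=0$. Then $\lambda^\diamond-v$ is a linear combination of the coroots of $\Delta'$, and by \eqref{eqsigma} at least one coefficient is positive. The inverse of a Cartan matrix has non-negative entries, so $\langle\alpha,\lambda^\diamond-v\rangle>0$ for some $\alpha\in\Delta'$. As $v$ is dominant, $\langle\alpha,\lambda^\diamond\rangle>0$. Changing $\alpha$ in its orbit, we get $\langle\alpha,\lambda\rangle>0$.

By \eqref{eqint} and the definition of $\Delta'$ we still have $\lambda-\alpha^\vee\succeq v$. Lemma \ref{lemrank1} and induction on $\langle\rho,\lambda\rangle$ over the finite set $\Sigma(\mu)$ now show that $S_\lambda\cap\Gr_{G,\mu}$ lies in the closure of $\Omega_v$.
\end{proof}

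\subsection{The converse of semi-continuity}
We call a weight of a reduced root system minuscule if it pairs with every coroot to $0$ or $\pm1$. It may be zero and need not be dominant. If a representation of a semisimple Lie algebra has a weight in some class modulo the root lattice, then all minuscule weights in that class occur in it.

\begin{lemma}\label{lemfrac}
Let $\beta_1,\dots,\beta_n$ be a base of a reduced root system. Every element $\sum\epsilon_i\beta_i$ of the weight lattice with $0\leq\epsilon_i<1$ for all $i$ is minuscule.
\end{lemma}
\begin{proof}
Each class modulo the root lattice contains exactly one such element. So it suffices to exhibit a minuscule weight with coefficients in $[0,1)$ in each non-zero class of each irreducible system. We use Bourbaki's coordinates.

In type $A_{n-1}$ and for $0<m<n$, take the vector with entries $\lceil im/n\rceil-\lceil(i-1)m/n\rceil-m/n$. Its entries differ by at most $1$, and its coefficients are $\lceil im/n\rceil-im/n$. In type $B_n$ take $(\frac12,-\frac12,\frac12,\dots)$, with coefficients $\frac12,0,\frac12,\dots$. In type $C_n$ take $e_n=\frac12\beta_n$.

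In type $D_n$ take $e_{n-1}=\frac12(\beta_{n-1}+\beta_n)$ and the two vectors whose first $n-2$ entries are $\frac12,-\frac12,\dots$ and whose last two entries are $\frac12,\pm\frac12$. The first $n-2$ coefficients of these two vectors are $\frac12$ or $0$. The last two are $\{0,\frac12\}$ for even $n$ and $\{\frac14,\frac34\}$ for odd $n$.

In type $E_6$ take $\frac13(\beta_1+2\beta_3+\beta_5+2\beta_6)$ and its image under the diagram automorphism. In type $E_7$ take $\frac12(\beta_2+\beta_5+\beta_7)$. If the roots have squared length $2$, these weights have squared length $\frac43$ and $\frac32$, so they are minuscule by the Cauchy-Schwarz inequality. The remaining types have no non-zero class.
\end{proof}

For unramified groups, the following statement is known from the study of irreducible components of affine Deligne-Lusztig varieties, see \cite{HV} and \cite{Nie}. We give a direct proof for all groups.

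\begin{lemma}\label{lemfloor}
For every $v\in\mathcal H(\mu)$ there is a $\lambda\in\Sigma(\mu,v)$ with $0\leq\langle\omega_o,v-\lambda\rangle<1$ for all orbits $o$ of simple roots.
\end{lemma}
\begin{proof}
By Theorems \ref{thmbasic}(1) and \ref{thmdim} there is an $\eta\in\Sigma(\mu,v)$. Put $M=M_v$. Then $\Sigma_M(\eta)\subseteq\Sigma(\mu,v)$ by \eqref{eqsigma}. Let $\mathfrak h$ be the derived Lie algebra of the dual group of $M$, with its pinned action of $\Gamma$. By the usual folding construction, $\mathfrak h^\Gamma$ is semisimple, the invariants of the Cartan subalgebra of $\mathfrak h$ form a Cartan subalgebra, and the simple roots are the restrictions of those of $\mathfrak h$. We identify them with the vectors $\beta_o=(\alpha^\vee)^\diamond$, where $o\notin I(v)$ and $\alpha\in o$.

Restrict the representation with extremal weight $\eta$ to $\mathfrak h^\Gamma$. Since $v$ is central in $M$, the weights of the restriction are
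\[
\lambda^\diamond-v=\sum_{o\notin I(v)}\langle\omega_o,\lambda-v\rangle\beta_o,\qquad\lambda\in\Sigma_M(\eta).
\]
The class of $\eta^\diamond-v$ modulo the root lattice contains an element with all coefficients in $(-1,0]$. By Lemma \ref{lemfrac} it is minuscule, so it equals $\lambda^\diamond-v$ for some $\lambda\in\Sigma_M(\eta)$. This $\lambda$ has the required property.
\end{proof}

\begin{lemma}\label{lemB}
For every $\lambda\in\Sigma(\mu)$ there is an $x\in(S_\lambda\cap\Gr_{G,\mu})(C)$ such that $\lambda_B(gx)\leq\lambda$ for all $g\in G(F)$.
\end{lemma}
\begin{proof}
Choose $y\in(S_\lambda\cap\Gr_{G,\mu})(C)$, and let $x$ be a general $B$-translate of $y$. Let $g\in G(F)$ and $\lambda'=\lambda_B(gx)$. By Lemma \ref{lemgen}, the set of $g'\in G(k)$ with $\lambda_B(g'y)\geq\lambda'$ is Zariski closed and contains $gB(k)$. It is also stable under left multiplication by $B(k)$. So it contains the closure of $BgB$, and in particular $1$. Hence $\lambda\geq\lambda'$.
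\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbasic}(2) and (3)]
The condition in (2) is necessary by semi-continuity \cite[Thm.~4.2]{NV}. For the converse, choose $\lambda$ for $v'$ as in Lemma \ref{lemfloor}, and $x$ for $\lambda$ as in Lemma \ref{lemB}. Note that $\lambda^\diamond\leq v'$.

We first check that $x\in Z_{v'}(C)$. Let $g\in G(F)$ and $\gamma=h(gx)$. Multiplying $g$ on the left by an element of $\mathcal N$, we can make $\gamma$ dominant without changing $|\gamma|$. Then
\[
|\gamma|^2=(\gamma,\lambda_B(gx))\leq(\gamma,\lambda)=(\gamma,\lambda^\diamond)\leq(\gamma,v'),
\]
so $|\gamma|\leq|v'|$. On the other hand, $\lambda\in\Sigma(\mu,v')$ gives $d_x(v')=(v',\lambda)=|v'|^2$. Together with $|h(x)|\leq|v'|$ this forces $h(x)=v'$. By Lemma \ref{lemkempf} we have $x\in Z_{v'}(C)$.

Now let $v\leq v'$ in $\mathcal H(\mu)$ and $o\in I(v)$. Then
\[
\langle\omega_o,\lambda-v\rangle\geq\langle\omega_o,\lambda-v'\rangle>-1.
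\]
The left hand side is an integer by \eqref{eqint}, so $\lambda\succeq v$. By (1), $x$ lies in the closure of $\So v$. This proves (2).

If $x\in(Z_{v'}\cap\Gr_{G,\mu})(C)$, then its reduction to $P_{v'}$ has slope vector $v'$, so $\lambda_B(x)\in\Sigma(\mu,v')$ by \eqref{eqsigma}. Thus the condition in (3) is sufficient by (1). Conversely, assume that the closure of $\So v$ contains $\So{v'}$. Let $\lambda\in\Sigma(\mu,v')$, and let $x$ be as in Lemma \ref{lemB}. By (1), $x$ lies in the closure of $\So{v'}$, hence in that of $\So v$. Again by (1), $\lambda_B(gx)\succeq v$ for some $g\in G(F)$. Since $\lambda\geq\lambda_B(gx)$, we obtain $\lambda\succeq v$.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{corquot}
Give $B(G)_{\HN}$ the topology whose closed sets are the subsets stable under passing to larger elements. Then $\HN:|\Gr_G|\to B(G)_{\HN}$ is a quotient map. Its restrictions to $|\Gr_{G,\mu}|$ and to $|\Gr_{G,\leq\mu}|$ are quotient maps onto $B(G,\mu)\cap B(G)_{\HN}$.
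\end{cor}
\begin{proof}
The maps are continuous by \cite[Thm.~4.2]{NV} and surjective by Theorem \ref{thmbasic}(1). Any two comparable classes lie in a common $B(G,\mu)$. Hence by Theorem \ref{thmbasic}(2), a subset with closed preimage is stable under passing to larger elements.
\end{proof}

For minuscule $\mu$, Fargues conjectured in \cite[\S9.7]{Far} that $\So v$ has dimension $\langle2\rho,\mu-v\rangle$, and \cite[Prop.~7.3]{NV} determines when this is true. We obtain the exact defect for every $\mu$.

\begin{cor}
For $v\in\mathcal H(\mu)$ we have
\[
\dim\So v=\langle2\rho,\mu-v\rangle-\min_{\lambda\in\Sigma(\mu,v)}\langle\rho,\mu-\lambda\rangle.
\]
The last term vanishes if and only if $\mu^\diamond-v$ is a linear combination of coroots of $M_v$.
\end{cor}
\begin{proof}
The longest element $w$ of $W_{M_v}$ permutes $\Sigma(\mu,v)$. The weight $\rho+w\rho$ is the sum of the roots in $N_v$, so it is an $F$-rational character of $M_v$. Hence $\langle\rho,\lambda+w\lambda\rangle=\langle\rho+w\rho,v\rangle=\langle2\rho,v\rangle$ for $\lambda\in\Sigma(\mu,v)$, and the formula follows from Theorem \ref{thmdim}. The minimum is $0$ if and only if $\mu\in\Sigma(\mu,v)$. By \eqref{eqsigma} this is the stated condition.
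\end{proof}

\begin{ex}
Let $G=\GL_3$ and $\mu=(2,0,-2)$, and consider $v=(1,0,-1)\leq v'=(1,1,-2)$. We have $\Sigma(\mu,v)=\{v\}$ and $\Sigma(\mu,v')=\{(2,0,-2),(1,1,-2),(0,2,-2)\}$. By Theorem \ref{thmdim}, both strata have dimension $2$. The closure of the first meets the second. It does not contain it, because $(0,2,-2)\not\succeq v$. In the same way, the weight $(1,0,0,1,1,1,0)$ accounts for the example for $\GL_7$ in \cite[Rem.~4.6]{NV}.
\end{ex}

\end{document}
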